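\documentclass[oneside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Global realization of Finsler metrics by saddle surfaces]
{On global realization of Finsler metrics \\ by saddle surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burago and Ivanov proved that saddle surfaces in normed spaces have
no conjugate points, although locally they carry arbitrary Finsler
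metrics. We find the general restriction behind their theorem and
prove a converse. Namely,
(1) a geodesic net with $k$ free vertices on a saddle surface has
Morse index at most~$k$;
(2) a geodesic tree in a Finsler surface has a neighborhood isometric
to a saddle surface if and only if the nets in this tree obey the
strict form of this bound, which for a single geodesic means the
absence of conjugate points;
(3) there are Finsler planes without conjugate points that are not
isometric to saddle surfaces; and
(4) a closed cap of the round sphere can be realized on a saddle
surface if and only if it is smaller than a hemisphere.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the following question: which two-dimensional
Finsler metrics are carried by saddle surfaces in normed spaces?
In Euclidean spaces the basic restriction is local, since the Gaussian
curvature must be nonpositive. Burago and Ivanov \cite{BI} discovered
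that normed spaces behave differently. Geodesics on saddle surfaces
still have no conjugate points, and yet a small neighborhood of any
point of any Finsler surface is isometric to a saddle surface.
Thus all restrictions are global, and \cite{BI} leaves their nature
unexplained.

We determine all restrictions that can be seen in a neighborhood of
a geodesic, or of a tree made of geodesics, of arbitrary size.
Theorem \ref{t-index} bounds the Morse index of geodesic nets on saddle
surfaces, and Theorem \ref{t-tree} says that near a tree this is the only
obstruction. In particular, the theorem of Burago and Ivanov can be
reversed for every individual geodesic. For a whole surface it cannot,
because branching nets give new obstructions.
Theorem \ref{t-cap} shows how much positive curvature a saddle
surface can nevertheless contain: it can be isometric to any cap of
the round sphere smaller than a hemisphere.

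Let us fix the terminology. Smooth means $C^\infty$.
A \textit{Minkowski norm} is a norm whose square is smooth and has
positive definite Hessian away from the origin, and a
\textit{Minkowski space} is a finite dimensional vector space with such
a norm. A \textit{Finsler surface} $(M,\phi)$ is a two-dimensional
manifold with a smooth field $\phi$ of Minkowski norms on its tangent
planes; see \cite{BCS} for the basic facts. Its distance function is
denoted by~$d$. An immersion $S\colon M\to V$ into a vector space is
\textit{saddle} if, for every $\lambda\in V^*$, the function
$\lambda\circ S$ has no critical point with definite Hessian.
This is the usual condition on the second fundamental forms.
We call a set $C\subset M$ \textit{realizable} if some neighborhood
of $C$ has a saddle isometric immersion into a Minkowski space.

A geodesic segment is \textit{short} if it has no conjugate points
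(the endpoints included) and any two points close to its ends are
joined by a unique shortest path, which is close to the segment.
A \textit{geodesic graph} is a finite graph embedded in $M$ whose edges
are short geodesic segments. Shortness is only a convenience,
as it can always be achieved by subdividing the edges.

\begin{df}
Take a geodesic graph without isolated vertices and give each edge $e$
a weight $c_e>0$. Declare $k$ of the vertices \textit{free} and keep
the others fixed. The weighted length
$$
 W=\sum_{e=[xy]}c_e\,d(x,y)
$$
is a smooth function of the free vertices near their given position.
These data form a \textit{net} if the given position is a critical
point of~$W$. The \textit{index} of the net is the number of negative
eigenvalues of $\Hess W$, which is a quadratic form in $2k$ variables.
The net is \textit{half-stable} if $\Hess W$ is positive definite
on some $k$-dimensional subspace.
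\end{df}

\begin{theorem}
\label{t-index}
On a saddle surface in a Minkowski space, every net with $k$ free
vertices has index at most~$k$, and every net without cycles
is half-stable.
\end{theorem}

The bound by half of the dimension resembles the Andreotti--Frankel
theorem on complex submanifolds \cite{AF}.
Our main result is that on trees it is also sufficient.

\begin{theorem}
\label{t-tree}
A geodesic tree $\Gamma$ in a Finsler surface is realizable
if and only if every net formed by a subgraph of $\Gamma$ is half-stable.
\end{theorem}

\begin{corollary}
\label{c-geodesic}
An embedded geodesic segment in a Finsler surface is realizable
if and only if it has no conjugate points.
\end{corollary}

The ``only if'' half of the corollary is \cite[Theorem 1.2]{BI}.
When $\Gamma$ is a point, Theorem \ref{t-tree} is
\cite[Theorem 1.4]{BI}, except that there the ambient space
is four-dimensional. So the two theorems of Burago and Ivanov on saddle
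surfaces, which seem to point in opposite directions, are instances
of one criterion.

In view of Corollary \ref{c-geodesic} one may expect that all simply
connected surfaces without conjugate points are realizable.
Nets with one free vertex show that this is false.

\begin{corollary}
\label{c-plane}
There are complete Finsler metrics on $\R^2$, arbitrarily
$C^\infty$-close to the Euclidean one, whose geodesics are straight
lines without conjugate points and which have no saddle isometric
immersion into any Minkowski space.
\end{corollary}

The method used for trees also applies to some large two-dimensional
regions. For the round sphere it gives the exact answer.

\begin{theorem}
\label{t-cap}
A closed metric ball of radius $\rho$ in the unit sphere $S^2$
is realizable if and only if $\rho<\pi/2$.
\end{theorem}

\begin{remark}
We do not obtain a criterion for arbitrary two-dimensional regions,
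and we do not estimate the dimension of the ambient space.
Bounding the dimension brings in obstructions of another kind:
Ivanov \cite{Iv} constructed Finsler surfaces no open part of which
embeds isometrically in a three-dimensional Minkowski space.
\end{remark}

\begin{remark}
The closest earlier work is \cite{BI}, together with its
polyhedral counterpart \cite{BI13}. We take two ideas from \cite{BI}:
the pointwise inequality in Lemma \ref{l-edge}, and the plan of
producing a norm by putting the unit tangent vectors in convex
position. The quantity $R_L$ of Section \ref{s-tree} extends to
Finsler metrics and general elliptic operators the weighted sectional
curvature of Wylie \cite{Wy}, who proved that its nonpositivity rules
out conjugate points. The index of closed triple junction networks
in the round sphere was studied in \cite{Wa}.
\end{remark}

Section \ref{s-nets} contains the obstructions, that is,
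Theorem \ref{t-index} and its consequences.
In Section \ref{s-peak} we reduce realizability to a question about
solutions of a linear elliptic equation. We answer this question for
trees in Section \ref{s-tree} and for spherical caps in
Section \ref{s-cap}. The last two sections do not depend on each other.

\section{Nets on saddle surfaces}
\label{s-nets}

Here we prove Theorem \ref{t-index} and derive the two corollaries.

\subsection{Preliminaries and notation}
We write $SM$ for the manifold of unit tangent vectors and
$H\colon T^*M\to\R$ for the dual norm. For a unit vector $v$,
let $\xi(v)$ be the unique covector with $H(\xi(v))=\xi(v)(v)=1$.

Let $\gamma\colon[0,T]\to M$ be an embedded unit-speed geodesic.
There are coordinates $(t,s)$ near it such that $\gamma(t)=(t,0)$ and
\begin{equation}
\label{e-phi}
 \phi(t,s;1,\sigma)=1+\tfrac12\big(\sigma^2-K(t)s^2\big)
 +O(|s|^3+|\sigma|^3)
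\end{equation}
for some function~$K$. Indeed, if $\pd_s$ is chosen in the kernel of
$\xi(\dot\gamma)$, then the term linear in $\sigma$ vanishes, and so does
the term linear in $s$ by the Euler--Lagrange equation.
Multiplying $s$ by a function of $t$ normalizes the coefficient of
$\sigma^2$. A mixed term $m(t)s\sigma$ disappears when $t$ is replaced
by $t+\frac12m(t)s^2$. We call such coordinates \textit{adapted}.
Dualizing \eqref{e-phi}, we get
\begin{equation}
\label{e-H}
 H(t,s;1,p)=1+\tfrac12\big(p^2+K(t)s^2\big)+O(|s|^3+|p|^3).
\end{equation}

If $\gamma$ is short, then the second order Taylor polynomial
of $d((t_0,s_0),(t_1,s_1))$ at the pair of its endpoints is
\begin{equation}
\label{e-d}
 t_1-t_0+\tfrac12\big(As_0^2-2Bs_0s_1+Cs_1^2\big).
\end{equation}
Here the form in parentheses is the minimum of
$\int_0^T(\dot y^2-Ky^2)\,dt$ over the functions $y$ with $y(0)=s_0$ and
$y(T)=s_1$. We have $B\ne0$, because a nonzero solution of
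$\ddot y+Ky=0$ has no double zeros.

\subsection{The index bound}
Let $S$ be a saddle isometric immersion of $M$ into a Minkowski space
$(V,\Phi)$. For $v\in SM$, let $u_v\colon M\to\R$ be the composition
of $S$ with the linear function $d\Phi(dS(v))\in V^*$.
Then $u_{-v}=-u_v$, and $du_v=\xi(v)$ at the base point of~$v$.

\begin{lemma}
\label{l-edge}
Let $e=[xy]$ be a short segment, and let $v$ and $w$ be the unit vectors
at $x$ and $y$ pointing into~$e$. Then $(x,y)$ is a critical point of
$$
 D_e(x',y')=d(x',y')+u_v(x')+u_w(y').
$$
The Hessian of $D_e$ at this point is nonnegative, depends only on the
transversal displacements $s_0$ and $s_1$, and has a nonzero
coefficient of $s_0s_1$.
\end{lemma}

\begin{proof}
Move $x$ and $y$ along smooth curves with parameter $\tau$.
Let $r(t,\tau)\in V$, $t\in[0,T]$, be the image of the shortest path
joining them, parameterized with constant speed.
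Dots denote derivatives in~$t$. Put
$$
 c=r(\cdot,0),\qquad J=r_\tau(\cdot,0),\qquad
 \lambda=d\Phi(\dot c),\qquad h=d^2\Phi(\dot c).
$$
The form $h$ is nonnegative and $h(\dot c,\cdot)=0$.
Since $e$ is a geodesic, the covector $\dot\lambda=h(\ddot c,\cdot)$
vanishes on the tangent plane of the surface.
Along our variation
$$
 D_e=\int_0^T\big(\Phi(r_t)-\lambda(r_t)-\dot\lambda(r)\big)\,dt .
$$
Hence at $\tau=0$ the first derivative is $-\int\dot\lambda(J)\,dt=0$,
and the second one is
\begin{equation}
\label{e-second}
 \int_0^T\big(h(\dot J,\dot J)-\dot\lambda(r_{\tau\tau})\big)\,dt .
\end{equation}

Fix $t$ and let $\Pi$ be the Hessian of $\dot\lambda(t)\circ S$ at the
corresponding point of $e$, which is a critical point. Then
$$
 \Pi(\dot c,\dot c)=h(\ddot c,\ddot c),\qquad
 \Pi(\dot c,J)=h(\ddot c,\dot J),\qquad
 \Pi(J,J)=\dot\lambda(r_{\tau\tau}).
$$
The form $\Pi$ is not definite. Together with the Cauchy inequality
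this gives
$$
 h(\ddot c,\ddot c)\,\dot\lambda(r_{\tau\tau})
 \le h(\ddot c,\dot J)^2\le h(\ddot c,\ddot c)\,h(\dot J,\dot J).
$$
If $h(\ddot c,\ddot c)=0$, then $\dot\lambda=0$. So the integrand
in \eqref{e-second} is nonnegative in all cases.

If $J=f(t)\dot c$, then both terms of the integrand equal
$f^2h(\ddot c,\ddot c)$ and it vanishes. Thus displacements along $e$
lie in the kernel of the Hessian. Finally, the mixed term comes from
$d$ alone, and it is nonzero by \eqref{e-d}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-index}]
For a vertex $x$ of the net put $U_x=\sum c_eu_{v_e}$, where the sum
is over the edges at $x$ and $v_e$ is the unit vector at $x$ pointing
into~$e$. Then
$$
 W=\sum_ec_eD_e-\sum_xU_x ,
$$
where $U_x$ is evaluated at the displaced vertex~$x$.
The given position is critical for $W$ and for all $D_e$.
Hence every free vertex $x$ is a critical point of $U_x$, that is,
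\begin{equation}
\label{e-balance}
 \sum c_e\,\xi(v_e)=0 .
\end{equation}
Since $U_x$ is the restriction of a linear function to a saddle surface,
there is a unit vector $z_x\in T_xM$ with $\Hess U_x(z_x,z_x)\le0$.
If $U_x\equiv0$, we take $z_x$ transversal to all edges at~$x$.
By Lemma \ref{l-edge}, $\Hess W$ is nonnegative on the $k$-dimensional
space of displacements $(a_xz_x)$, $a_x\in\R$.
Therefore the index is at most~$k$.

Suppose that $\Hess W$ vanishes on a nonzero displacement from this
space. Then so does every $\Hess D_e$. A nonnegative form in $s_0,s_1$
with a nonzero mixed term has positive diagonal coefficients.
Hence every edge has a nonzero transversal displacement at both ends or
at neither. In the former case call the edge active.

Let $a_x\ne0$. Every inactive edge at $x$ has $v_e=\pm z_x$, so
\eqref{e-balance} is impossible if exactly one edge at $x$ is active.
If none is active, then by \eqref{e-balance} there are just two
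edges at $x$, with opposite directions and equal weights. Then
$U_x\equiv0$, contrary to the choice of~$z_x$.
Thus every displaced vertex has at least two active edges, and they
lead to displaced vertices. It follows that the net contains a cycle.
\end{proof}

This also proves the ``only if'' part of Theorem \ref{t-tree}, since
passing from $M$ to a neighborhood of $\Gamma$ does not change the
germs of the functions~$W$.

\subsection{Segments and tripods}
\label{s-tripod}

\begin{proof}[Deduction of Corollary \ref{c-geodesic} from
Theorem \ref{t-tree}]
Subdivide the geodesic into short edges. In a net formed by these
edges, each free vertex has two edges of equal weight. So $W$ is a
positive combination of lengths of broken geodesics with fixed ends.
By \eqref{e-d}, $\Hess W$ depends only on the $k$ transversal
displacements, and half-stability means that it is positive definite
in them. This holds for all such nets exactly when
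$\int(\dot y^2-Ky^2)\,dt>0$ for all nonzero $y$ vanishing at the ends
of the geodesic, that is, when there are no conjugate points.
\end{proof}

In the unit sphere, consider three segments of length $\ell<\pi$
issuing from one point at angles $2\pi/3$. With equal weights and
fixed outer ends they form a net, and $\Hess W$ is $\frac32\cot\ell$
times the metric. For $\ell\ge\pi/2$ this tripod is not realizable.
This proves the ``only if'' part of Theorem \ref{t-cap}.

\begin{proof}[Proof of Corollary \ref{c-plane}]
We use Busemann's construction of projective metrics \cite{Bu}.
Let $n=n(\theta)=(\cos\theta,\sin\theta)$ and
$m(\theta,s)=1+\ep\cos3\theta\,\sin s$, where $0<\ep<1$. Define
$$
 \phi(x,v)=\frac14\int_0^{2\pi}|n\cdot v|\,m(\theta,n\cdot x)\,d\theta .
$$
This is a complete Finsler metric, and it tends to the Euclidean one
as $\ep\to0$. Straight segments are its only shortest paths, because
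they are the only curves along which all functions $n\cdot x$ are
monotone. Hence there are no conjugate points, and
$$
 d(p,x)=\frac14\int_0^{2\pi}
 \bigg|\int_{n\cdot p}^{n\cdot x}m(\theta,s)\,ds\bigg|\,d\theta .
$$
The Euclidean gradient of this function in $x$ equals
$\frac14\int\sign(n\cdot(x-p))\,m(\theta,n\cdot x)\,n\,d\theta$.

Let $e_j=n(2\pi j/3)$ and $W(x)=\sum_{j=1}^3d(-Re_j,x)$.
The origin is a critical point of $W$ by the rotational symmetry.
The three numbers $n\cdot e_j$ have sum $0$ and product
$\frac14\cos3\theta$, so $\sum\sign(n\cdot e_j)=-\sign\cos3\theta$.
Differentiating the gradient, we obtain
$$
 \Hess W(0)=-\frac\ep4\int_0^{2\pi}|\cos3\theta|\;n\otimes n\,d\theta
 +O(1/R),
$$
where the last term comes from the motion of the points at which the
signs change. For large $R$ we have a net with one free vertex
and index~$2$, which Theorem \ref{t-index} forbids on a saddle surface.
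\end{proof}

\section{Immersions from peak functions}
\label{s-peak}

In this section we prepare the tool for both existence theorems.
By an \textit{elliptic operator} we mean an operator
$L=a^{ij}\pd_i\pd_j+b^i\pd_i$ with smooth coefficients and positive
definite $(a^{ij})$. Solutions of $Lu=0$ are called \textit{harmonic}.
A harmonic function cannot have a definite Hessian at a critical point,
so an immersion with harmonic coordinates is saddle. We show that such
an immersion can be made isometric once there are enough harmonic
functions with a prescribed point of steepest slope.

Throughout the section, $L$ is defined on an open set $\Omega\subset M$
diffeomorphic to a disc. The word \textit{jet} means a 2-jet modulo
constants. The jets at $x$ form a five-dimensional space $J_x$.
Those annihilated by $L$ at $x$ are called harmonic.

\subsection{Harmonic functions with given derivatives}
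We use the solvability of the Dirichlet problem and the Schauder and
$W^{2,p}$ estimates \cite{GT}. We also use the Runge theorem of Lax and
Malgrange \cite{La,Ma}: a harmonic function on a coordinate disc
$\Omega'\Subset\Omega$ can be approximated, with all derivatives on
compact subsets of $\Omega'$, by functions harmonic on~$\Omega$.

\begin{lemma}
\label{l-jets}
If $Lf$ and $d(Lf)$ vanish at $x\in\Omega$, then some harmonic function
on $\Omega$ has the same derivatives as $f$ at $x$ up to order three.
In particular, every harmonic jet is the jet of a harmonic function
on~$\Omega$.
\end{lemma}

\begin{proof}
Solve $Lw=Lf$ in the coordinate disc of radius $\delta$ about $x$,
with zero boundary values. After rescaling to the unit disc, the
right-hand side is $O(\delta^4)$ with all derivatives. By the Schauder
estimates, the derivatives of $w$ at $x$ of order at most three
are $O(\delta)$. Apply the Runge theorem to $f-w$. We see that the
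cubic Taylor polynomial of $f$ is a limit of those of harmonic
functions on~$\Omega$. The latter form a linear subspace, which is closed.
The second claim follows since any harmonic jet can be completed by
a cubic term so that $d(Lf)=0$ at~$x$.
\end{proof}

\subsection{Constructing the norm}

\begin{df}
Let $C\subset\Omega$ be compact and $v$ a unit vector at $x\in C$.
A \textit{peak function} for $v$ on $C$ is a harmonic function $u$
defined near $C$ such that

(i) $du=\xi(v)$ at $x$, and $H(du)<1$ on $C\setminus\{x\}$;

(ii) the function $H(du)$ has a nondegenerate local maximum at~$x$.
\end{df}

Regard $du$ as a function on $SM$. Its maximum over a fiber is $H(du)$,
and this maximum is unique and nondegenerate where $du\ne0$.
So $v$ is a nondegenerate local maximum of $du$ on $SM$, and
$du(w)<du(v)=1$ for all other unit vectors $w$ based in~$C$.

\begin{proposition}
\label{p-peak}
Let $C\subset\Omega$ be compact and connected. If every unit vector based
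in $C$ has a peak function on $C$, then $C$ is realizable.
\end{proposition}

The proof relies on a theorem of Ghomi \cite[Theorem 1.1.1]{Gh}, which
reads as follows. Let $\Sigma\subset\R^n$ be a smooth compact embedded
submanifold, possibly with boundary. Suppose that for each $p\in\Sigma$
the restriction of some linear function to $\Sigma$ has a nondegenerate
critical point at $p$ and attains its maximum only at~$p$.
Then $\Sigma$ lies on a smooth closed convex hypersurface of
positive curvature.

\begin{proof}
By Lemma \ref{l-jets} and compactness, some finite dimensional space
$E_0$ of harmonic functions on $\Omega$ realizes all harmonic jets at
all points near~$C$.

Let $v$ be a unit vector at such a point $x$. The value and the
differential at $v$ of the function $du\colon SM\to\R$ are four numbers
depending linearly on the jet of $u$ at~$x$. If they vanish, then
$du=0$ on $T_xM$ and $\Hess u(v,\cdot)=0$. The Hessian is then
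semidefinite, and if the jet is harmonic it must be zero.
Harmonic jets form a four-dimensional space. Therefore these four
numbers can be prescribed arbitrarily for $u\in E_0$.

Let $u$ be a peak function for $v_0$. For every $v\in SM$ close to $v_0$
we can add a small element of $E_0$ to $u$ so that $v$ becomes a
critical point of $du$ on $SM$. There is a neighborhood $U$ of $C$ such
that, for all $v$ close enough to $v_0$, this critical point is
nondegenerate and is the only maximum point of $du$ on~$SU$.
Finitely many such neighborhoods of vectors $v_0$ cover the unit vectors
based in~$C$. Let $E$ be the span of $E_0$ and the corresponding
peak functions. If $U$ is a small connected compact neighborhood of $C$
with smooth boundary, then all elements of $E$ are harmonic on $U$, and
every $v\in SU$ is a nondegenerate critical point and the only
maximum point of $du|_{SU}$ for some $u\in E$.

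Put $V=E^*$ and define $S\colon U\to V$ by $S(x)(u)=u(x)$.
This is a saddle immersion. The map $dS\colon SU\to V$ is an immersion
by the second paragraph of the proof, and it is injective by the third.
Its image $\Sigma$ satisfies the assumptions of Ghomi's theorem, so it
lies on a smooth closed convex hypersurface of positive curvature.
Since $\Sigma=-\Sigma$, the origin is the midpoint of a chord and lies
strictly inside this hypersurface. Let $N$ be the positively homogeneous
function of degree one that equals $1$ on the hypersurface. Then
$\Phi(y)=\frac12(N(y)+N(-y))$ is a Minkowski norm and $\Phi=1$ on
$\Sigma$. In other words, $S$ is isometric.
\end{proof}

\section{Neighborhoods of trees}
\label{s-tree}

We now prove the ``if'' part of Theorem \ref{t-tree}, in three steps.
We attach to an elliptic operator a function $R_L$ on $SM$, and show that
peak functions on a tree exist if $R_L<0$ there. Next we use
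half-stability to choose the coefficients of $L$ at the vertices.
Finally we extend $L$ along the edges so that $R_L<0$.

\subsection{The curvature of an operator}
Let $v$ be a unit vector at $x$. Consider the jets $f\in J_x$ such that
$df=\xi(v)$ and $d(H(df))=0$ at~$x$. By \eqref{e-H}, in coordinates
adapted to a geodesic with velocity $v$ these are the jets of the
functions $t+\frac12\kappa s^2$, $\kappa\in\R$. On the geodesic we have
\begin{equation}
\label{e-kappa}
 L\big(t+\tfrac12\kappa s^2\big)=a^{ss}(\kappa-\kappa_L),
 \qquad\text{where }\kappa_L=-b^t/a^{ss}.
\end{equation}
So exactly one of these jets is harmonic. It solves a nondegenerate
linear system and hence depends smoothly on~$v$.
Take a function $f$ with this jet and define
$$
 R_L(v)=L(H(df))(x)-d(Lf)(v).
$$
In arbitrary coordinates we have $H_{p_k}(\xi(v))=v^k$. Hence the
third derivatives of $f$ cancel, and
\begin{equation}
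\label{e-R}
\begin{aligned}
 R_L(v)={}&a^{ij}\big(H_{x^ix^j}+2H_{x^ip_k}f_{kj}
 +H_{p_kp_l}f_{ki}f_{lj}\big)\\
 &-v^k\big((\pd_ka^{ij})f_{ij}+b^if_{ik}+(\pd_kb^i)f_i\big).
\end{aligned}
\end{equation}
Thus $R_L$ is a well-defined smooth function on $SM$.
Replacing $f$ by $-f$ shows that $R_L(-v)=R_L(v)$.

We need two consequences of \eqref{e-R}. In adapted coordinates its first
line is $a^{ss}(K+\kappa_L^2)$ and its second line is
$-(\pd_ta^{ss})\kappa_L-\pd_tb^t=a^{ss}\dot\kappa_L$. Therefore
\begin{equation}
\label{e-riccati}
 R_L(\dot\gamma)=a^{ss}\big(\dot\kappa_L+\kappa_L^2+K\big).
\end{equation}
Also, if a vector field $\beta$ vanishes at $x$, then
\begin{equation}
\label{e-drift}
 R_{L+\beta}(v)=R_L(v)-\xi(v)(\pd_v\beta).
\end{equation}

\begin{lemma}
\label{l-peak}
Let $L$ be defined on an open disc $\Omega$ containing a geodesic
tree~$\Gamma$. If $v$ is a unit vector at $x\in\Gamma$ and $R_L(v)<0$,
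then $v$ has a peak function on~$\Gamma$.
\end{lemma}

\begin{proof}
Choose coordinates with $v=\pd_1$, and let $f$ have the harmonic jet
used in the definition of $R_L(v)$. The Hessian of $H(df)$ at $x$ is
$\Theta_{ij}=f_{1ij}+\dots$, where the omitted terms are determined by
the jet. Since $R_L(v)<0$, we can choose the three derivatives $f_{1ij}$
so that $\Theta$ is negative definite and $a^{ij}\Theta_{ij}=R_L(v)$.
By the definition of $R_L$, this implies $\pd_1(Lf)=0$ at~$x$.
Choose the remaining derivative $f_{222}$ so that $\pd_2(Lf)=0$ at~$x$.
Lemma \ref{l-jets} now gives a harmonic function $u_0$ such that
$du_0=\xi(v)$ at $x$ and $H(du_0)$ has a nondegenerate local maximum
at~$x$.

Near $x$, the tree consists of several arcs issuing from~$x$.
We take them so small that they contain no other vertices and
$H(du_0)<1$ on them except at~$x$. On each arc take adapted coordinates
with $t=0$ at $x$. Choose a function $\chi(t)\in[0,1]$ equal to $1$ near
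$x$ and to $0$ near the other end, and put
$$
 g(t,s)=u_0(x)+\int_0^t\chi(\tau)\,\pd_tu_0(\tau,0)\,d\tau
 +\chi(t)\big(u_0(t,s)-u_0(t,0)\big).
$$
Then $dg=\chi\,du_0$ at the points of the arc, $g=u_0$ near $x$, and $g$
is constant near the other end. Since $\Gamma$ is a tree, we can
continue $g$ by constants to a neighborhood of the whole of~$\Gamma$.
This function has all properties of a peak function except that it is
not harmonic away from~$x$.

Let $\eta_\delta$ be a smooth function with values in $[0,1]$ which
equals $1$ near $\Gamma$ and is supported in the $\delta$-neighborhood
of~$\Gamma$. On a fixed smooth domain $\Omega'\Subset\Omega$ containing
$\Gamma$, solve $Lw=\eta_\delta Lg$ with zero boundary values.
As $\delta\to0$, the right-hand side tends to zero in $L^4$.
Hence $w\to0$ in $W^{2,4}$, and so in $C^1$. In a fixed neighborhood of
$x$ the function $w$ is harmonic, so near $x$ it tends to zero with all
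derivatives. By Lemma \ref{l-jets} there are harmonic functions $w'$ on
$\Omega$ that have the same jet at $x$ as $w$ and depend linearly on this
jet. They also tend to zero. For small $\delta$, the function
$g-w+w'$ is a peak function for~$v$.
\end{proof}

\subsection{Choosing the operator at the vertices}
Let $P\subset J_x$ be the cone of nonnegative quadratic forms.
An \textit{operator at $x$} is a linear function on $J_x$ which is
positive on $P\setminus\{0\}$. This is the same as the value of an
elliptic operator at~$x$.

Fix adapted coordinates for every edge. Let $L_x$ and $L_y$ be operators
at the ends $x=\gamma(0)$ and $y=\gamma(T)$ of an edge, and let
$\kappa_0$ and $\kappa_1$ be the corresponding values of $\kappa_L$ from
\eqref{e-kappa}. We say that the operators \textit{match} if the form
\begin{equation}
\label{e-match}
 (A+\kappa_0)s_0^2-2Bs_0s_1+(C-\kappa_1)s_1^2
\end{equation}
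is positive definite, where $A,B,C$ are taken from \eqref{e-d}.
This condition is not affected by the reversal $t\mapsto T-t$ of the edge.

\begin{lemma}
\label{l-vertices}
If all nets in a geodesic tree $\Gamma$ are half-stable, then there are
operators at the vertices of $\Gamma$ that match along every edge.
\end{lemma}

\begin{proof}
We prove a stronger statement by induction. Suppose that a finite set
$F_x\subset J_x$ is given at every vertex. A \textit{system} consists of
$k\ge1$ free vertices and nonnegative weights on the edges and on the
elements of the sets $F_x$ with free~$x$. We require that each free
vertex has an edge or a jet of positive weight, and that the given
position of the free vertices is critical for
$$
 W=\sum_{e=[xy]}c_e\,d(x,y)+\sum_x\sum_{f\in F_x}c_f\,f(x).
$$
The statement is this: \textit{if for every system $\Hess W$ is positive
definite on a $k$-dimensional subspace, then there are matching operators
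$L_x$ with $L_xf>0$ for all $f\in F_x$.}
The lemma is the case of empty sets~$F_x$.

Let $\Gamma$ be a single vertex $x$, and let $P_1$ be the set of forms
in $P$ of trace $1$ in some coordinates. If the convex hull of
$F_x\cup P_1$ contained zero, then a nontrivial nonnegative combination of
elements of $F_x$ would have zero differential and nonpositive Hessian.
This is excluded by the assumption. So this compact convex set can be
strictly separated from zero, which gives~$L_x$.

Now let $x$ be a leaf and $e$ its edge, directed from $x$ to~$y$.
Let $\Lambda$ be the set of operators at $x$ that are positive on~$F_x$.
The jet of $d(\cdot,y)$ at $x$ is $-t+\frac12As^2$. The argument above,
applied to the systems in which only $x$ is free, gives an element of
$\Lambda$ that is positive on this jet. By \eqref{e-kappa}, it has
$A+\kappa_0>0$. Thus
$$
 \kappa^*:=\sup_\Lambda\kappa_0\in(-A,+\infty].
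$$
Remove $x$ and $e$ from the tree, and add to $F_y$ the jet
$$
 f^*=t+\frac12\Big(C-\frac{B^2}{A+\kappa^*}\Big)s^2 .
$$
We check below that the smaller tree satisfies the assumption.
Granting this, we get operators on it with $L_yf^*>0$, that is,
$\kappa_1<C-B^2/(A+\kappa^*)$. For $L_x\in\Lambda$ with $\kappa_0$
close enough to $\kappa^*$, the form \eqref{e-match} is positive
definite, and the induction is complete.

Consider a system on the smaller tree, with $k$ free vertices and
Hessian~$Q$. If $f^*$ does not occur in it with positive weight, then it
is also a system on~$\Gamma$. So let $f^*$ have weight $c>0$.
If $\kappa^*=\infty$, then $f^*$ is the jet of $d(x,\cdot)$. We obtain a
system on $\Gamma$ with the same Hessian by keeping $x$ fixed and giving
$e$ the weight~$c$.

Suppose that $\kappa^*<\infty$. By \eqref{e-kappa}, all elements of
$\Lambda$ are nonnegative on the jet $j=t+\frac12\kappa^*s^2\in J_x$.
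The convex cone generated by $F_x\cup P_1$ is closed, since the convex
hull of this compact set misses zero. Every linear function that is
nonnegative on this cone is a limit of elements of $\Lambda$.
Hence $j$ belongs to the cone:
$$
 j=\sum_{f\in F_x}c'_ff+q,\qquad c'_f\ge0,\quad q\in P .
$$
Discard $f^*$, make $x$ free, and give $e$ the weight $c$ and
$f\in F_x$ the weights $cc'_f$. By \eqref{e-d}, this is a system on
$\Gamma$ with $k+1$ free vertices, and its Hessian is
$$
 Q+c\,(A+\kappa^*)\Big(s_0-\frac{Bs_1}{A+\kappa^*}\Big)^2-c\Hess q .
$$
It is positive definite on some $(k+1)$-dimensional subspace.
Intersect this subspace with the hyperplane on which the square vanishes.
On the intersection $Q$ is positive definite. Thus $Q$ has at least $k$
positive eigenvalues, as required.
\end{proof}

\subsection{Extension along the edges}

\begin{lemma}
\label{l-extend}
If there are matching operators at the vertices of $\Gamma$, then there
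is an elliptic operator $L$ near $\Gamma$ such that $R_L(v)<0$ for all
unit vectors $v$ based in~$\Gamma$.
\end{lemma}

\begin{proof}
In coordinates centered at a vertex, extend the given operator with
constant coefficients and add the vector field $Nx^i\pd_i$.
By \eqref{e-drift}, this subtracts $N$ from $R_L$ at the vertex.
For large $N$ we get an operator with $R_L<0$ over a neighborhood of
the vertices.

Now consider an edge $\gamma$ with its adapted coordinates.
The matching condition says that the form
$$
 \int_0^T(\dot y^2-Ky^2)\,dt+\kappa_0\,y(0)^2-\kappa_1\,y(T)^2
$$
is positive definite. Let $\mu>0$ be its lowest eigenvalue with respect
to $\int y^2\,dt$. The corresponding eigenfunction $y$ is positive on
$[0,T]$ and satisfies
$$
 \ddot y+(K+\mu)y=0,\qquad \dot y(0)=\kappa_0y(0),\qquad
 \dot y(T)=\kappa_1y(T).
$$
Hence $\kappa=\dot y/y$ has end values $\kappa_0$ and $\kappa_1$, and
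\begin{equation}
\label{e-strict}
 \dot\kappa+\kappa^2+K<0 .
\end{equation}

By \eqref{e-riccati}, the function $\kappa_L$ of the operator already
constructed satisfies \eqref{e-strict} near $t=0$, and
$\kappa_L-\kappa=O(t)$. Replace $\kappa$ by
$\kappa+\chi(\kappa_L-\kappa)$, where $\chi$ is a cutoff function equal to
$1$ near~$0$. The left-hand side of \eqref{e-strict} is then at most a
convex combination of its values for $\kappa$ and $\kappa_L$, plus
$\dot\chi(\kappa_L-\kappa)$. Taking for $\chi$ a slowly varying function
of $\log t$, we can make both its support and $\sup|t\dot\chi|$
arbitrarily small. Thus \eqref{e-strict} is preserved.
Do the same at $t=T$.

Shrink the neighborhoods of the vertices, and extend $L$ to an elliptic
operator near the edge with $b^t=-a^{ss}\kappa$ on the edge.
Then $R_L(\pm\dot\gamma)<0$ everywhere, and $R_L<0$ in all directions
at the points of the edge outside some compact interval $I\subset(0,T)$.
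Let $\psi\ge0$ be supported in $(0,T)$ and positive on~$I$, and add to
$L$ the vector field $N\psi(t)s\,\pd_s$. By \eqref{e-drift}, this
subtracts from $R_L(v)$ the quantity
$$
 N\psi(t)\cdot ds(v)\cdot\xi(v)(\pd_s).
$$
The product of the last two factors is positive unless
$v=\pm\dot\gamma$. Indeed, for every $\tau$ the convex function
$\sigma\mapsto\phi(\tau\pd_t+\sigma\pd_s)$ has its only minimum
at $\sigma=0$, so its derivative has the sign of~$\sigma$.
Since $R_L$ is already negative near the directions $\pm\dot\gamma$,
compactness shows that for large $N$ it is negative on all unit vectors
based on the edge.
\end{proof}

A tree has arbitrarily small neighborhoods diffeomorphic to a disc.
So Lemmas \ref{l-vertices}, \ref{l-extend} and \ref{l-peak} provide the
peak functions required by Proposition \ref{p-peak},
and Theorem \ref{t-tree} follows.

\section{Spherical caps}
\label{s-cap}

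It remains to show that a closed cap $D$ of radius less than $\pi/2$
is realizable. The cutoff argument of Lemma \ref{l-peak} is not
available on a set of positive area. We start instead from an operator
for which the distance functions of all points of the equator are
harmonic. These functions have slope $1$ everywhere, and a suitable
perturbation turns them into peak functions.

\subsection{The operator}
Let $h$ be the height function on the open hemisphere concentric
with~$D$. Put $Z=\nabla h/h$, and let $Z^\perp$ be $Z$ rotated by
$\pi/2$. Define
$$
 L_0u=\Delta u-Zu,\qquad L_1u=-\Hess u(Z^\perp,Z^\perp)-Zu,
$$
where $\Hess$ is the Riemannian Hessian. Choose concentric closed caps
$D_1$ and $D_2$ in the open hemisphere, with $D_1$ larger than $D$
and $D_2$ larger than~$D_1$. For small $\ep>0$ the operator
$L=L_0+\ep L_1$ is elliptic on~$D_2$.

Let $p$ be a point of the equator and $(r,\theta)\in(0,\pi)^2$ the polar
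coordinates centered at $p$, so that $h=\sin r\sin\theta$. Then
$$
 Z=\cot r\,\pd_r+\frac{\cot\theta}{\sin^2r}\,\pd_\theta,\qquad
 L_0=\pd_r^2+\frac1{\sin^2r}\big(\pd_\theta^2-\cot\theta\,\pd_\theta\big).
$$
In particular $L_0r=0$. Furthermore
$\Hess r(Z^\perp,Z^\perp)=\cot r\cdot(Zr)^2=\cot^3r$.
In the coordinates $X=\cot r\in\R$ and $Y=\cos\theta\in(-1,1)$ we have
$\pd_r=-(1+X^2)\pd_X$ and
\begin{equation}
\label{e-XY}
 L_0=(1+X^2)\big[\pd_X(1+X^2)\pd_X+(1-Y^2)\pd_Y^2\big],
 \qquad L_1r=-X(1+X^2).
\end{equation}

\subsection{Computations}

\begin{lemma}
\label{l-w}
For every point $z$ of the open hemisphere there is a function $w$ on the
open hemisphere, depending smoothly on $p$ and $z$, such that
$L_0w=-L_1r$, the function $q=-\pd_rw$ is positive away from $z$,
and $q$ has a nondegenerate minimum equal to $0$ at~$z$.
\end{lemma}

\begin{proof}
Let $\alpha(Y)=(4+Y^2)/10$, so that $2\alpha+(1-Y^2)\alpha''=1$.
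For a constant $\beta$ and an affine function $\ell(Y)$, put
$$
 w=\alpha(Y)X+\tfrac12\beta\log(1+X^2)+\ell(Y)\arctan X+e(Y),
$$
where $e''=-\beta/(1-Y^2)$ and $e(0)=e'(0)=0$. Then
$$
 q=(1+X^2)\,\pd_Xw=\alpha(1+X^2)+\beta X+\ell .
$$
By \eqref{e-XY},
$$
 L_0w=(1+X^2)\big[2\alpha X+\beta+(1-Y^2)(\alpha''X+e'')\big]
 =(1+X^2)X=-L_1r .
$$
Completing the square gives
$$
 q=\alpha\Big(X+\frac\beta{2\alpha}\Big)^2+m+\ell,
 \qquad m=\alpha-\frac{\beta^2}{4\alpha}.
$$
The function $1/\alpha$ is concave on $[-1,1]$, since its second
derivative is a positive multiple of $6Y^2-8$. Hence $m''\ge\alpha''>0$.
Let $z=(X_0,Y_0)$. Take $\beta=-2\alpha(Y_0)X_0$, and let $-\ell$ be the
affine function tangent to $m$ at~$Y_0$. Then $q$ has the required
properties.
\end{proof}

For $p$ on the equator and $z\in D_1$, let $u$ be the solution of $Lu=0$
in $D_2$ which equals $r+\ep w$ on the boundary.
We have $L(r+\ep w)=\ep^2L_1w$, so the Schauder estimates give
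$u=r+\ep w+O(\ep^2)$ in $C^3(D_2)$. Therefore
$$
 |\nabla u|=1-\ep q+O(\ep^2)\qquad\text{in }C^2(D_2),
$$
uniformly in $p$ and~$z$. For small $\ep$ the function $|\nabla u|$ thus
has a unique maximum point on~$D_2$. This maximum is nondegenerate,
and the point tends to $z$ as $\ep\to0$. Let $\Psi_\ep(p,z)$ be the unit
vector $\nabla u/|\nabla u|$ at this point.

The maps $\Psi_\ep$ are continuous and converge uniformly to the map
$\Psi_0(p,z)=\nabla r(z)$. The latter is a homeomorphism onto the set
$SD_1$ of unit vectors based in $D_1$, because the geodesic with a given
velocity, followed backwards, leaves the hemisphere at a unique
point~$p$. Hence $\Psi_\ep\circ\Psi_0^{-1}$ is uniformly close to the
identity on~$SD_1$. By Brouwer's theorem, applied in small coordinate
balls, its image contains $SD$ if $\ep$ is small enough.

Fix such an~$\ep$. Every unit vector $v$ based in $D$ equals
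$\Psi_\ep(p,z)$ for some $p$ and $z$, and the corresponding function
$u/\max|\nabla u|$ is a peak function for $v$ on~$D$.
Proposition \ref{p-peak}, with the interior of $D_2$ as $\Omega$, shows
that $D$ is realizable. Together with the tripod of
Section \ref{s-tripod}, this proves Theorem \ref{t-cap}.

\begin{thebibliography}{99}

\bibitem{AF}
A.~Andreotti and T.~Frankel,
\textit{The Lefschetz theorem on hyperplane sections},
Ann. of Math. \textbf{69} (1959), 713--717.

\bibitem{BCS}
D.~Bao, S.-S.~Chern and Z.~Shen,
\textit{An introduction to Riemann--Finsler geometry},
Springer, 2000.

\bibitem{BI}
D.~Burago and S.~Ivanov,
\textit{On intrinsic geometry of surfaces in normed spaces},
Geom. Topol. \textbf{15} (2011), 2275--2298.

\bibitem{BI13}
D.~Burago and S.~Ivanov,
\textit{Polyhedral Finsler spaces with locally unique geodesics},
arXiv:1210.5286.

\bibitem{Bu}
H.~Busemann, \textit{Problem IV: Desarguesian spaces},
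Proc. Sympos. Pure Math. \textbf{28} (1976), 131--141.

\bibitem{Gh}
M.~Ghomi,
\textit{Strictly convex submanifolds and hypersurfaces of positive
curvature}, J. Differential Geom. \textbf{57} (2001), 239--271.

\bibitem{GT}
D.~Gilbarg and N.~Trudinger,
\textit{Elliptic partial differential equations of second order},
2nd ed., Springer, 1983.

\bibitem{Iv}
S.~Ivanov,
\textit{Monochromatic Finsler surfaces and a local ellipsoid
characterization}, arXiv:1702.03340.

\bibitem{La}
P.~Lax,
\textit{A stability theorem for solutions of abstract differential
equations, and its application to the study of the local behavior of
solutions of elliptic equations},
Comm. Pure Appl. Math. \textbf{9} (1956), 747--766.

\bibitem{Ma}
B.~Malgrange,
\textit{Existence et approximation des solutions des \'equations aux
d\'eriv\'ees partielles et des \'equations de convolution},
Ann. Inst. Fourier \textbf{6} (1956), 271--355.

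\bibitem{Wa}
G.~Wang, \textit{Index of embedded networks in the sphere},
arXiv:2110.12653.

\bibitem{Wy}
W.~Wylie,
\textit{Sectional curvature for Riemannian manifolds with density},
arXiv:1311.0267.

\end{thebibliography}

\end{document}
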